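\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A sharp gradient estimate on lattices]{A sharp gradient estimate for harmonic functions on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a gradient estimate for harmonic functions on $\Z^d$ in which the supremum of the function is replaced by the average of its truncated logarithm. Consequently, a harmonic function that jumps over $(-1,1)$ on a fraction $p$ of the edges of a box of radius $N$ exceeds $e^{bpN}$ in absolute value on a fraction $cp$ of the doubled box. Both orders are optimal for $d\geq3$. The previous fraction, used by Bou-Rabee to show that stationary harmonic functions are constant, was roughly $p^d$. We also prove a Liouville theorem in every dimension for harmonic functions that are bounded off a set of logarithmically small density, and we construct nonconstant stationary harmonic functions on every group of exponential growth.
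\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq1$, and call $u\colon\Z^d\to\R$ \textbf{harmonic} when
\begin{equation*}
\Delta u(x)\coloneqq\frac1{2d}\sum_{|e|=1}\bigl(u(x+e)-u(x)\bigr)
\end{equation*}
vanishes identically. Write $Q_n\coloneqq\Z^d\cap[-n,n]^d$. We say that $u$ \textbf{crosses} an edge if it is at least $1$ at one endpoint and at most $-1$ at the other. A random harmonic function is \textbf{stationary} when its law is translation invariant.

Answering a question of Levine, Murugan, Peres and Ugurcan~\cite{LMPU}, Bou-Rabee~\cite[Theorem~1.1]{BR} recently showed that stationary harmonic functions on $\Z^d$ are constant. This is a consequence of the following deterministic statement~\cite[Theorem~1.2]{BR}. If a harmonic function $u$ crosses a fraction $p$ of the edges of $Q_{\rho N}$ and $N$ is large, then $|u|>e^{bpN}$ on a fraction $\kappa(p)$ of $Q_{3N}$. Here $\rho$ and $b$ depend only on $d$, and the proof gives $\kappa(p)$ of order $(p/\log(2/p))^d$.

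\subsection{Main results}

We replace this statement by an inequality that holds for every harmonic function at every scale.

\begin{theorem}\label{t.main}
There is $C$, depending only on $d$, such that for every harmonic $u\colon\Z^d\to\R$ and every integer $N\geq1$,
\begin{equation}\label{e.main}
\sum_{\{x,y\}\subset Q_N}\bigl|\arctan u(x)-\arctan u(y)\bigr|\leq C\sum_{x\in Q_{2N}}\min\biggl\{1,\frac{\log(2+|u(x)|)}{N}\biggr\}\,,
\end{equation}
where the first sum runs over edges.
\end{theorem}

For $|u|\leq1$, this is the classical gradient estimate in $L^1$. The new feature is that a site where $u$ is arbitrarily large costs only a constant on the right side. For a stationary $h$, taking expectations in~\eqref{e.main} gives
\begin{equation*}
\E\bigl|\arctan h(0)-\arctan h(e)\bigr|\leq C\,\E\min\bigl\{1,N^{-1}\log(2+|h(0)|)\bigr\}\qquad(|e|=1)\,,
\end{equation*}
and letting $N\to\infty$ recovers~\cite[Theorem~1.1]{BR}. We also obtain the optimal form of~\cite[Theorem~1.2]{BR}.

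\begin{corollary}\label{c.growth}
There are $b,c>0$, depending only on $d$, such that the following holds for $p\in(0,1]$ and $N\geq1/(bp)$. If a harmonic function $u$ crosses at least a fraction $p$ of the edges of $Q_N$, then $|u|>e^{bpN}$ on at least a fraction $cp$ of $Q_{2N}$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{c.growth}, assuming Theorem~\ref{t.main}]
Each crossed edge contributes at least $\pi/2$ to the left side of~\eqref{e.main}. Each site where $|u|\leq e^{bpN}$ contributes at most $2bp$ to the sum on the right. For small $b$, the remaining sites must therefore number at least $cp|Q_{2N}|$.
\end{proof}

The exponent $pN$ is optimal for $d\geq2$. Indeed, let $L\geq2$ be an integer, let $N\geq L^2$, and define $\alpha>0$ by $\cosh\alpha+\cos(\pi/L)=2$. The harmonic function $Le^{\alpha(x_2+N)}\sin(\pi(x_1+\frac12)/L)$ crosses a fraction of order $1/L$ of the edges of $Q_N$, and it is bounded by $e^{CN/L}$ on $Q_{2N}$.

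The fraction $cp$ is optimal for $d\geq3$. Superposing translates of the example in~\cite[Remark~1.3]{BLMS} shows that
\begin{equation}\label{e.planes}
u(x)=a(x_1-x_2)\,(-1)^{x_2}(3+2\sqrt2)^{x_3}
\end{equation}
is harmonic for every $a\colon\Z\to\R$. If $a$ is a large multiple of the indicator of $[-pN,pN]$, then $u$ crosses a fraction of order $p$ of the edges of $Q_N$ and vanishes outside a fraction of order $p$ of $Q_{2N}$.

\subsection{A Liouville theorem}

Buhovsky, Logunov, Malinnikova and Sodin~\cite{BLMS} proved that a harmonic function on $\Z^2$ that is bounded off a set of small upper density is constant. This was extended to periodic planar graphs in~\cite{BCG} and to one-sided bounds in~\cite{GGM}. For $d\geq3$, the function~\eqref{e.planes} with $a(s)=e^{-s^2}$ is bounded by $1$ at all but $O(N^{d-1/2})$ sites of $Q_N$, yet none of its level sets has positive density. So one can only ask for approximate constancy off a small set.

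\begin{theorem}\label{t.liouville}
There are $c,C>0$, depending only on $d$, with the following property. Let $u\colon\Z^d\to\R$ be harmonic, and suppose that $U\coloneqq\{|u|>1\}$ satisfies $|U\cap Q_N|\leq c(N/\log N)^d$ for all large $N$. Then there is $a\in\R$ such that, for all large $N$, we have $|u-a|\leq e^{-cN}$ at all but $C|U\cap Q_{CN}|$ sites of $Q_N$.
\end{theorem}

We expect the same conclusion whenever $U$ has small upper density, which would be the full analogue of~\cite{BLMS} in higher dimensions. We have not been able to prove this. The logarithm enters at a single point, Step~1 of Section~\ref{s.liouville}.

\subsection{Groups of exponential growth}

Let $\mu$ be a finitely supported symmetric probability measure on a group. A function $h$ is \textbf{$\mu$-harmonic} if $h(x)=\sum_y\mu(y)h(xy)$ for all $x$, and stationarity now refers to left translations. As reported in~\cite{BR}, an unpublished manuscript of Holroyd, Levine and Murugan on Cauchy harmonic functions constructs nonconstant stationary harmonic functions on Cayley graphs with nontrivial Poisson boundary. One might hope that the boundary is the only obstruction to constancy. It is not.

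\begin{theorem}\label{t.groups}
On every finitely generated group of exponential growth, there are a symmetric probability measure $\mu$ with finite generating support and a stationary $\mu$-harmonic function that is almost surely nonconstant.
\end{theorem}

On the lamplighter group $\Z_2\wr\Z$, for instance, every such $\mu$ has trivial Poisson boundary~\cite{KV}. We do not settle the question for nilpotent groups or groups of intermediate growth, and we do not extend Theorem~\ref{t.main} to the periodic networks treated in~\cite{BR}.

\subsection{Outline of the proof}

Our starting point is the idea of~\cite{BR}. If a polynomial $F$ vanishes on the set $E$ where $u$ is exponentially large, then $Fu$ is polyharmonic and of moderate size, so it has a holomorphic extension $P_F$. The identity $\Delta^m(Fu)=0$ was also used by Wang~\cite{Wang} to study supports of harmonic functions. Thus $u$ agrees at most sites with the meromorphic function $P_F/F$. In general $F$ must have degree about $|E|^{1/d}$, which explains the power $p^d$ in~\cite{BR}.

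To avoid this loss, we use all such $F$ together. The quotients $P_F/F$ nearly coincide, so they define one function $R$. In Section~\ref{s.rational}, we show that $R$ has only about $|E|/N^{d-1}$ poles on an average complex line. This is a quantitative relative of the bound of Nie and Wang~\cite{NW} on finite degree Zariski closures.

In Section~\ref{s.proof}, we bound $\log_+|R|$ in a complex polydisc. Up to errors controlled by the number of poles, this function is subharmonic in each variable. We touch it from above by a barrier, near whose contact point it must be almost affine. A contact point near $\R^d$ is excluded by the size of $u$. At any other contact point, $R$ resembles an exponential $e^{\xi\cdot z}$ with $\xi\cdot\xi\neq0$, and this is excluded by harmonicity. The barrier is modelled on Zerner's theorem~\cite{Zerner} on continuation across noncharacteristic surfaces, and the choice of scale on an argument of Domar~\cite{Domar}. Finally, we count crossings by Jensen's formula, as in~\cite{DF}.

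\subsection{Notation and conventions}

\begin{itemize}
\item We write $D(z,r)$ for the closed disc or polydisc with center $z$ and radius $r$. The disc $D(0,r)\subset\C$ is denoted by $D_r$.
\item We write $\avg_Xf$ for the mean of $f$ over $X$, with respect to area in each factor of $X$ that is a disc and counting measure in each finite factor. We set $A_rf(z)\coloneqq\avg_{D(z,r)}f$.
\item A \textbf{line} is a subset of $\C^d$ obtained by fixing all coordinates but one. We identify it with $\C$ through the free coordinate.
\item For $\xi,z\in\C^d$, we set $\xi\cdot z\coloneqq\sum_i\xi_iz_i$.
\item The positive constants $c,C$ depend only on $d$ unless we say otherwise, while $C_\beta$ may also depend on $\beta$.
\end{itemize}

\section{Holomorphic extension}\label{s.analytic}

This section collects four elementary estimates.

\begin{lemma}\label{l.lagrange}
Let $k,T\geq1$, $\omega>0$ and $a\in\C^d$. If $F$ is a polynomial of degree at most $k$ in each variable and $|z-a|_\infty\leq Tk\omega$, then $|F(z)|\leq(11T)^{dk}\max_{a+\omega\{0,\dots,k\}^d}|F|$.
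\end{lemma}

\begin{proof}
In one variable, the moduli of the Lagrange basis polynomials at $z$ add up to at most $\sum_i((T+1)k)^k/(i!(k-i)!)\leq(2e(T+1))^k$. Apply this in each variable.
\end{proof}

The next lemma takes the place of large-scale analyticity~\cite{AKS,BR}.

\begin{lemma}\label{l.extension}
Let $1\leq m\leq N$ be integers. There is a linear map that sends each $v\colon\Z^d\to\C$ to an entire function $P$ with
\begin{equation*}
|P(z)|\leq2^m|Q_{3N}|\,e^{C|\im z|^2/N}\max_{Q_{3N}}|v|\,.
\end{equation*}
If $\Delta^mv=0$, then $P=v$ on $Q_N$. If $m=1$ and $v$ is arbitrary, then $|P-v|\leq N\max_{Q_{2N}}|\Delta v|$ on $Q_N$.
\end{lemma}

\begin{proof}
The operator $-\Delta/2$ has a symbol $s(\xi)$ with $c|\xi|^2\leq s(\xi)\leq1$ on $[-\pi,\pi]^d$. Let
\begin{equation*}
K(s)\coloneqq(1-s)^N\sum_{i<m}\binom{N+i-1}{i}s^i\,.
\end{equation*}
The sum is a Taylor polynomial of $(1-s)^{-N}$, so $s^m$ divides $K(s)-1$. Moreover, on $[0,1]$,
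\begin{equation*}
0\leq K(s)\leq2^m(1-s)^N(1-s/2)^{-N}\leq2^me^{-Ns/2}\,.
\end{equation*}
Hence the entire function $\mathcal K(z)\coloneqq(2\pi)^{-d}\int_{[-\pi,\pi]^d}K(s(\xi))e^{i\xi\cdot z}\,d\xi$ is bounded by $2^me^{C|\im z|^2/N}$. Its restriction to $\Z^d$ is the kernel of $K(-\Delta/2)$, which is supported in $Q_{2N}$. So $P(z)\coloneqq\sum_{x\in Q_{3N}}\mathcal K(z-x)v(x)$ equals $K(-\Delta/2)v$ on $Q_N$. This is $v$ if $\Delta^mv=0$. For $m=1$, it is $v+\frac12\sum_{i<N}(I+\Delta/2)^i\Delta v$.
\end{proof}

\begin{lemma}\label{l.sampling}
There is $\sigma\in(0,\frac14)$, depending only on $d$, such that if $H$ is holomorphic near $D_r^d$, if $1\leq m\leq\sigma r$ is an integer and if $y\in[0,1]^d$, then
\begin{equation*}
\max_{D^d_{\sigma r}}|H|\leq C^m\max_{y+Q_{\sigma r}}|H|+e^{-m}\max_{D_r^d}|H|\,.
\end{equation*}
\end{lemma}

\begin{proof}
On $D^d_{2\sigma r}$, the Taylor polynomial of $H$ of total degree $m$ differs from $H$ by at most $2(2\sigma)^{m+1}\max_{D_r^d}|H|$. Apply Lemma~\ref{l.lagrange} to this polynomial with $a=y$, $\omega=\lfloor\sigma r/m\rfloor$ and $T=4$, and then take $\sigma$ small.
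\end{proof}

\begin{lemma}\label{l.factor}
Let $f$ be holomorphic near $D_r$. Suppose that $\log|f|\leq\tau$ on $D_{9r/10}$ and that $\log|f|\geq-\tau$ at some point $\zeta_0\in D_{r/10}$. Then $f$ has at most $C\tau$ zeros $w$ in $D_{3r/5}$, and on $D_{r/2}$,
\begin{equation*}
f(\zeta)=e^{H(\zeta)}\prod_w\frac{\zeta-w}{r}\qquad\text{with}\qquad|\re H|+r|H'|+r^2|H''|\leq C\tau\,.
\end{equation*}
\end{lemma}

\begin{proof}
Jensen's formula at $\zeta_0$ bounds the number of zeros. The quotient of $f$ by the product has no zeros in $D_{3r/5}$. Its modulus is at most $e^{C\tau}$ on $D_{9r/10}$, by the maximum principle, and at least $e^{-\tau}$ at $\zeta_0$. Harnack's inequality and interior estimates for harmonic functions give the bounds on $H$.
\end{proof}

\section{A meromorphic approximation with few poles}\label{s.rational}

Fix a harmonic function $u$. Throughout, $\beta>0$ is small in terms of $d$, the integer $N$ is large in terms of $\beta$, and
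\begin{equation*}
n\coloneqq\beta N\,,\qquad\kappa\coloneqq\beta^2N\,,\qquad k\coloneqq\lfloor\beta^3N\rfloor\,.
\end{equation*}
Let $E\subset Q_{3N}$ be any set such that $|u|\leq e^\kappa$ on $Q_{3N}\setminus E$. Let $\cI$ be the space of complex polynomials of degree at most $k$ in each variable that vanish on $E$, with the norm $\|F\|\coloneqq\max_{D_{3N}^d}|F|$.

The function $\Delta(Fu)$ is a sum of translates of $u$ multiplied by polynomials of lower total degree than $F$. By induction, $\Delta^{dk+1}(Fu)=0$ for $F\in\cI$. Lemma~\ref{l.extension} therefore gives an entire function $P_F$, linear in $F$, with
\begin{equation}\label{e.PF}
P_F=Fu\quad\text{on }Q_N\qquad\text{and}\qquad|P_F|\leq e^{C\kappa}\|F\|\quad\text{on }D^d_{3n/\sigma}\,.
\end{equation}
For $F,G\in\cI$, the function $P_FG-P_GF$ vanishes on $Q_N$. Lemma~\ref{l.sampling}, with $r=2n/\sigma$ and $m=\lfloor2n\rfloor$, yields
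\begin{equation}\label{e.cross}
|P_FG-P_GF|\leq e^{-3n/2}\|F\|\|G\|\quad\text{on }D_{2n}^d\,.
\end{equation}

A nonzero $F\in\cI$ is a \textbf{witness} at $z\in D_{2n}^d$ if $|F(z)|\geq e^{-2\kappa}\|F\|$, and $z$ is \textbf{good} if it has a witness. At each good point, we choose a witness $F$ and set $R(z)\coloneqq P_F(z)/F(z)$. This choice, and the choices of polynomials on lines below, can be made semialgebraically and hence measurably. Let $\phi\coloneqq\log_+|R|$ at good points and $\phi\coloneqq0$ elsewhere. By~\eqref{e.PF}, we have $0\leq\phi\leq C\kappa$, and $R=u$ at good sites of $\Z^d$.

\begin{lemma}\label{l.R}
If $F$ is any witness at $z$, then $|R(z)-P_F(z)/F(z)|\leq e^{-n}$. If $z$ and the points $z+e$, for the $2d$ unit vectors $e\in\Z^d$, are good, then $|\Delta R(z)|\leq e^{-n}$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{e.cross}. For the second, let $e$ range over $0$ and the unit vectors, let $F_e$ be the witness chosen at $z+e$, scaled to have norm $1$, and set $c_0\coloneqq-1$ and $c_e\coloneqq1/(2d)$ for $e\neq0$. On $Q_{N-1}$, the entire function
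\begin{equation*}
H(w)\coloneqq\sum_ec_eP_{F_e}(w+e)\prod_{e'\neq e}F_{e'}(w+e')
\end{equation*}
equals $\Delta u(w)\prod_eF_e(w+e)=0$. As in~\eqref{e.cross}, it follows that $|H(z)|\leq e^{-3n/2}$. Divide by $\prod_eF_e(z+e)$.
\end{proof}

We now count poles. For a line $\ell$, let $j_\ell$ be the least $j\in\{1,\dots,k\}$ for which some $F\in\cI$ with $\|F\|\leq e^\kappa$ restricts on $\ell$ to a polynomial $q_\ell$ of degree at most $j$ with $\max_{D_{2n}}|q_\ell|=1$. Let $P_\ell$ be the restriction of $P_F$ to $\ell$. If there is no such $j$, we call $\ell$ \textbf{degenerate} and set $j_\ell\coloneqq n$ and $q_\ell\coloneqq P_\ell\coloneqq0$.

\begin{lemma}\label{l.poles}
Let $\ell$ be a random line in a given direction, whose fixed coordinates are independent and each uniform on $D_n$ or on $\Z\cap D_n$. Then $\E j_\ell\leq C_\beta(1+|E|/N^{d-1})$. Moreover, all but $C_\beta|E|$ sites of $Q_n$ are good.
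\end{lemma}

\begin{proof}
Let the direction be $i$, let $\omega\coloneqq\lceil2n/k\rceil$, and consider a grid $\Gamma=a+\omega\{0,\dots,k\}^d$ with $a\in D_{2n}^d$.

\step1 We show that the values of $F\in\cI$ can be prescribed on $\Gamma$ outside a set $B$ with $|B|\leq|E|$. Let $(\chi_x)_{x\in\Gamma}$ be the Lagrange basis of $\Gamma$. By Lemma~\ref{l.lagrange}, $\|\chi_x\|\leq(C/\beta)^{dk}\leq e^{\kappa/2}$. Among the vectors $\chi_x|_E\in\C^E$, choose a basis $(\chi_b|_E)_{b\in B}$ of their span that has maximal volume. By Cramer's rule, for each $x\in\Gamma\setminus B$ there are $|c_{xb}|\leq1$ such that
\begin{equation*}
F_x\coloneqq\chi_x-\sum_{b\in B}c_{xb}\chi_b\in\cI\,.
\end{equation*}
This polynomial equals $1$ at $x$, vanishes on the rest of $\Gamma\setminus B$, and has norm at most $e^{2\kappa/3}$. In particular, $x$ is good if it lies in $D_{2n}^d$. Since $\omega^d$ grids with integer $a$ cover $Q_n$, the second claim follows.

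\step2 We prove that, if $a_i=-\lfloor n\rfloor$, then each line $\ell$ in direction $i$ that meets $\Gamma$ satisfies
\begin{equation}\label{e.jl}
j_\ell\leq1+(n/k)\,|B\cap\ell|\,.
\end{equation}
We may assume that $j\coloneqq|B\cap\ell|\leq k$. For a polynomial $q$ of degree at most $j$, let $F\coloneqq\sum_{x\in(\Gamma\cap\ell)\setminus B}q(x_i)F_x$. Then $F=q$ on $(\Gamma\cap\ell)\setminus B$. Equality on $B\cap\ell$ imposes $j$ linear conditions, so it holds for some $q$ with $\max_{D_{2n}}|q|=1$. Then $F=q$ at $k+1$ points of $\ell$, and hence on all of $\ell$. These points lie in $D_{2n}$, so $\|F\|\leq e^\kappa$. Thus $j_\ell\leq\max\{1,j\}$.

\step3 We conclude. By~\eqref{e.jl}, the mean of $j_\ell$ over the $(k+1)^{d-1}$ lines of $\Gamma$ is at most $1+n|E|/k^d$. Now choose the other coordinates of $a$ independently. Take each of them uniform on the rectangle $[-n,-n+\omega]+\sqrt{-1}\,[-n,n]$, or on the $\omega$ consecutive integers starting from $-\lfloor n\rfloor$. The corresponding coordinate of a random line of $\Gamma$ is then uniform on a set that contains $D_n$, or $\Z\cap D_n$, and has comparable measure. This proves the first claim.
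\end{proof}

For $z\in D_n^d$, let $\ell_i=\ell_i(z)$ be the line through $z$ in direction $i$. All our errors are controlled by
\begin{equation*}
\cE(z)\coloneqq\sum_{i=1}^d\Bigl(j_{\ell_i}+\min\bigl\{\kappa,\,-\log|q_{\ell_i}(z_i)|\bigr\}\Bigr)\,.
\end{equation*}

\begin{lemma}\label{l.lines}
Let $z\in D_n^d$ and $\ell=\ell_i(z)$.
\begin{enumerate}
\item[(a)] If $\cE(z)<\kappa$, then $z$ is good and $|R(z)-P_\ell(z_i)/q_\ell(z_i)|\leq e^{-n}$.
\item[(b)] We have $\bigl|\phi(z)-\log_+|P_\ell(z_i)|\bigr|\leq C\cE(z)$.
\item[(c)] If each factor of $X=X_1\times\dots\times X_d$ is $D_n$ or $\Z\cap D_n$, then $\avg_X\cE\leq C_\beta(1+|E|/N^{d-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|q_\ell(z_i)|\geq e^{-\kappa}$, then the polynomial defining $q_\ell$ is a witness at $z$. So Lemma~\ref{l.R} gives~(a). It also gives~(b) in this case, since $0\leq\log_+|P_\ell/q_\ell|-\log_+|P_\ell|\leq-\log|q_\ell|$ and $\cE\geq1$. In the remaining case, $\cE(z)\geq\kappa$ and both terms in~(b) lie in $[0,C\kappa]$.

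For~(c), by Lemma~\ref{l.poles} it is enough to bound the mean of $\min\{\kappa,-\log|q_\ell|\}$ over $X_i$ by $Cj_\ell$. This is clear for degenerate lines. Otherwise, the normalization of $q_\ell$ gives $|q_\ell(\zeta)|\geq\prod_w|\zeta-w|/(2n+|w|)$, where $w$ runs over its roots. Hence
\begin{equation*}
-\log|q_\ell(\zeta)|\leq\sum_w\Bigl(\log4+\log_+\frac n{|\zeta-w|}\Bigr)\qquad(\zeta\in D_n)\,.
\end{equation*}
Each summand has bounded mean over $D_n$. The same holds over $\Z\cap D_n$ once we discard the integers at distance less than $1$ from a root. There are at most $2j_\ell$ of these, and they contribute at most $Cj_\ell\kappa/n$ to the mean.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We apply Section~\ref{s.rational} with $E\coloneqq\{x\in Q_{3N}:|u(x)|>e^\kappa\}$, and we set
\begin{equation*}
\Lambda\coloneqq\avg_{Q_{3N}}\min\bigl\{N,\log(2+|u|)\bigr\}\geq\log2\,.
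\end{equation*}
By Markov's inequality, $1+|E|/N^{d-1}\leq C_\beta\Lambda$. The heart of the proof is the following bound.

\begin{proposition}\label{p.bound}
There is $\beta>0$, depending only on $d$, such that for all large $N$ we have $A_r\phi(0)\leq C\Lambda$ for some $r\in[cN,n/10]$.
\end{proposition}

\subsection{Local estimates}

For $r\geq8$, an \textbf{$r$-box} is a product of $d$ factors. Each factor is either a disc in $D_{n/2}$ of radius at least $r/4$, or the set of integers in such a disc with real center. Let $\varepsilon(r)\coloneqq C_\beta\Lambda(n/r)^{2d}$, with $C_\beta$ large enough. Then every $r$-box $X$ satisfies
\begin{equation}\label{e.errors}
\avg_X\cE\leq\varepsilon(r)\qquad\text{and}\qquad\avg_X\,(\phi-A_{r'}\phi)_+\leq\varepsilon(r)\quad\text{for }r/4\leq r'\leq n/2\,.
\end{equation}
The first bound is immediate from Lemma~\ref{l.lines}(c). For the second, let $A^i$ average over a disc of radius $r'$ in the $i$th variable. As $\log_+|P_\ell|$ is subharmonic, Lemma~\ref{l.lines}(b) gives $\phi\leq A^i\phi+C(\cE+A^i\cE)$. Iterating,
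\begin{equation*}
\phi\leq A_{r'}\phi+C\sum_{s=0}^dA^1\cdots A^s\cE\,.
\end{equation*}
The mean of each summand over $X$ is an integral of $\cE$ against a measure with density at most $C(n/r)^{2d}$ with respect to one of the averages in Lemma~\ref{l.lines}(c). This proves~\eqref{e.errors}. Since $\phi\leq\min\{N,\log_+|u|\}$ on $\Z^d$, we also have
\begin{equation}\label{e.lattice}
\avg_X\phi\leq\varepsilon(r)\qquad\text{for every $r$-box }X\subset\Z^d\,.
\end{equation}

We use Lemma~\ref{l.factor} in the following form. Let $P$ be entire, let $a(\zeta)=\mu+\re(\xi\zeta)$, and suppose that
\begin{equation}\label{e.affine}
\avg_{D_r}\bigl|\log_+|P|-a\bigr|\leq\tau<\tfrac1{100}\min_{D_r}a\,.
\end{equation}
Then Lemma~\ref{l.factor} applies to $f=Pe^{-\mu-\xi\zeta}$, with $100\tau$ in place of $\tau$. Indeed, the upper bound is the mean value inequality. For the lower bound, some point of $D_{r/10}$ satisfies $|\log_+|P|-a|\leq100\tau<a$, and there $\log_+|P|=\log|P|$.

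The next two lemmas rule out the two kinds of contact points. In both, $\delta>0$ is a small constant that depends only on $d$.

\begin{lemma}\label{l.real}
Let $x\in\R^d$, $r\geq100$ and $0<\mu\leq r$. If $D(x,r)\subset D_{n/2}^d$ and $\varepsilon(r)\leq\delta\mu$, then $\avg_{D(x,r)}|\phi-\mu|>\delta\mu$.
\end{lemma}

\begin{proof}
We first claim that every entire function $P$ of one variable satisfies
\begin{equation*}
\avg_{\Z\cap D(x_i,r/4)}\bigl|\log_+|P|-\mu\bigr|\leq C\tau\,,\qquad\text{where }\tau\coloneqq\avg_{D(x_i,r)}\bigl|\log_+|P|-\mu\bigr|\,.
\end{equation*}
By the mean value inequality, the summand is at most $\mu+C\tau$. This proves the claim if $\tau\geq\mu/100$. Otherwise~\eqref{e.affine} holds with $\xi=0$, so the summand at $\zeta$ is at most $C\tau+\sum_w\log(r/|\zeta-w|)$, with at most $C\tau$ zeros $w$. The integers at distance less than $1$ from a zero contribute at most $C\tau\mu/r\leq C\tau$ to the mean, and the others contribute at most $C\tau$.

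Now let $X_s$ be the product of the sets $\Z\cap D(x_i,r/4)$ for $i\leq s$ and the discs $D(x_i,r)$ for $i>s$. The claim, Lemma~\ref{l.lines}(b) and~\eqref{e.errors} give
\begin{equation*}
\avg_{X_s}|\phi-\mu|\leq C\avg_{X_{s-1}}|\phi-\mu|+C\varepsilon(r)\,.
\end{equation*}
If the conclusion failed, we would get $\avg_{X_d}|\phi-\mu|\leq C\delta\mu$. For small $\delta$, this contradicts~\eqref{e.lattice}.
\end{proof}

\begin{lemma}\label{l.eikonal}
Let $D(z^0,r)\subset D_{n/2}^d$, and let $a(z)=\mu+\re(\xi\cdot(z-z^0))$ with $\xi\in\C^d$. Suppose that $\lambda\coloneqq|\xi|$ satisfies
\begin{equation*}
|\xi\cdot\xi|\geq\lambda^2/2\,,\qquad\lambda\leq\delta\,,\qquad1\leq\lambda r\leq\delta\mu\qquad\text{and}\qquad\varepsilon(r)\leq\delta\lambda r\,.
\end{equation*}
Then $\avg_{D(z^0,r)}|\phi-a|>\delta\lambda r$.
\end{lemma}

\begin{proof}
Suppose not. Then $\mu\leq2\sup\phi\leq C\kappa$, and $a\geq\mu/2$ on $D(z^0,r)$. Let $z$ be uniform on $D(z^0,r/4)$.

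\step1 We choose $z$. For $\ell=\ell_i(z)$, let $\tau_i$ be the sum of $j_\ell$ and the mean of $|\log_+|P_\ell|-a|$ over the disc $D(z^0_i,r)$ in $\ell$. By Lemma~\ref{l.lines}(b) and~\eqref{e.errors}, $\E\tau_i\leq C\delta\lambda r$. So, with probability at least $9/10$, we have $\tau_i\leq C\delta\lambda r$ for all $i$. In this case $\ell$ is nondegenerate and~\eqref{e.affine} holds on it. Hence, on $D(z_i^0,r/2)$,
\begin{equation*}
\frac{P_\ell(\zeta)}{q_\ell(\zeta)}=\mathrm{const}\cdot e^{\xi_i\zeta+H(\zeta)}\prod_w(\zeta-w)^{\pm1}\,,\qquad r|H'|+r^2|H''|\leq C\delta\lambda r\,,
\end{equation*}
with at most $C\delta\lambda r$ factors in the product. Given $\ell$, the expectation of $\sum_w|z_i-w|^{-1}$ is at most $C\delta\lambda$. Moreover, $\E\cE(z+e)\leq\varepsilon(r)\leq C\delta^2\kappa$ for $|e|\leq1$, and $\E|\phi(z)-a(z)|\leq C\delta^2\mu$. By Markov's inequality, we can therefore fix $z$ with the following properties:
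\begin{itemize}
\item for every $i$, the above factorization holds and $\sum_w|z_i-w|^{-1}\leq C\delta\lambda$;
\item $\cE<\kappa$ at $z$ and at its $2d$ neighbors;
\item $\phi(z)>0$, so that $|R(z)|>1$.
\end{itemize}

\step2 We compute $\Delta R(z)$. All the points $w$ are at distance at least $2$ from $z_i$. So, on $D(z_i,1)$, a branch $f$ of $\log(P_\ell/q_\ell)$ satisfies
\begin{equation*}
|f'-\xi_i|\leq C\delta\lambda\qquad\text{and}\qquad|f''|\leq\frac{C\delta\lambda}r+C\Bigl(\sum_w|z_i-w|^{-1}\Bigr)^2\leq C\delta\lambda^2\,,
\end{equation*}
where we used $\lambda r\geq1$. Since $\lambda\leq\delta$, Taylor's formula gives
\begin{equation*}
e^{f(z_i+1)-f(z_i)}+e^{f(z_i-1)-f(z_i)}-2=\xi_i^2+O(\delta\lambda^2)\,.
\end{equation*}
We sum over $i$ and use Lemma~\ref{l.lines}(a) to obtain
\begin{equation*}
2d\,\frac{\Delta R(z)}{R(z)}=\xi\cdot\xi+O(\delta\lambda^2+e^{-n})\,.
\end{equation*}
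The left side is $O(e^{-n})$ by Lemma~\ref{l.R}, whereas $|\xi\cdot\xi|\geq\lambda^2/2$ and $\lambda\geq1/n$. This is impossible for small $\delta$ and large $N$.
\end{proof}

\subsection{The barrier}

\begin{proof}[Proof of Proposition~\ref{p.bound}]
Let $n_0\coloneqq n/100$. We choose three constants in order: $\theta>0$ small in terms of $d$ and $\delta$; then $\beta$ so small that $\sup\phi\leq\theta n_0$; and then $C_*$ large in terms of $\theta$ and $\beta$. Within this proof, $C$ does not depend on these three. Set $\Lambda_*\coloneqq C_*\Lambda$. We may assume that $\Lambda_*\leq\sup\phi$, since otherwise the claim is trivial. For $z=x+\sqrt{-1}\,y$ and $\mu>0$, define
\begin{equation*}
g(z)\coloneqq|y|+\tfrac12\Bigl(\sqrt{|x|^2+n_0^2}-n_0\Bigr)\,,\qquad\Theta(\mu)\coloneqq\frac\mu\theta-n_0\Bigl(\frac{\Lambda_*}\mu\Bigr)^{1/(2d)}\,,\qquad L(\mu)\coloneqq\mu\,\Theta'(\mu)\,.
\end{equation*}
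Then $\Theta$ is an increasing bijection onto $\R$, and $e^{-|s|}\leq L(\mu e^s)/L(\mu)\leq e^{|s|}$ for $s\in\R$.

\step1 We select a contact point. Call $(z,\mu,r)$ admissible if
\begin{equation*}
\Theta(\mu)-g(z)\geq\Theta(\Lambda_*)\,,\qquad\theta L(\mu)\leq r\leq4\theta L(\mu)\qquad\text{and}\qquad A_r\phi(z)\geq\mu\,.
\end{equation*}
These conditions force $\Lambda_*\leq\mu\leq\theta n_0$. Hence $L(\mu)\leq2n_0$, $g(z)\leq2n_0$ and $|z|\leq5n_0$, and the admissible triples form a compact set. Since $n_0/(2d)\leq L(\Lambda_*)\leq2n_0$, the proposition follows if $(0,\Lambda_*,\theta L(\Lambda_*))$ is not admissible.

Suppose, for contradiction, that an admissible triple exists. Let $(z^0,\mu,r_0)$ be one that maximizes $\Theta(\mu)-g(z)$, and write $L\coloneqq L(\mu)$. The two terms of $L$ give $\mu\leq\theta L$ and $(n/L)^{2d}\leq C\mu/\Lambda_*$. So, for large $C_*$,
\begin{equation}\label{e.small}
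\varepsilon(\theta L)\leq\theta^2\mu\qquad\text{and}\qquad\theta\mu\geq100\,.
\end{equation}
All the polydiscs used below lie in $D_{n/2}^d$.

\step2 We prove that, for $|z-z^0|\leq L/10$,
\begin{equation}\label{e.touch}
A_{2\theta L}\phi(z)\leq\mu(1+t+Ct^2)\,,\qquad\text{where }t\coloneqq\frac{g(z)-g(z^0)}L\,.
\end{equation}
We have $|t|\leq1/5$. Define $s$ by $\Theta(\mu e^s)=\Theta(\mu)+tL$. The derivative of the left side in $s$ is $L(\mu e^s)$, so $|s|\leq1/4$ and $s=t+O(t^2)$. If $A_{2\theta L}\phi(z)>\mu e^s$, then $(z,\mu',2\theta L)$ is admissible for $\mu'$ slightly larger than $\mu e^s$. But $\Theta(\mu')-g(z)>\Theta(\mu)-g(z^0)$, contrary to maximality. This proves~\eqref{e.touch}.

\step3 We exclude the case $|\im z^0|\geq\sqrt\theta L$. On $D(z^0,r_0)$, the second derivatives of $g$ are then at most $C/(\sqrt\theta L)$. So~\eqref{e.touch} gives $A_{2\theta L}\phi\leq a+C\theta^{3/2}\mu$ there, where
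\begin{equation*}
a(z)\coloneqq\mu+\re\bigl(\xi\cdot(z-z^0)\bigr)\,,\qquad\xi\coloneqq\frac\mu L\bigl(\nabla_xg-\sqrt{-1}\,\nabla_yg\bigr)(z^0)\,.
\end{equation*}
By~\eqref{e.errors} and~\eqref{e.small}, the mean of $(\phi-a)_+$ over $D(z^0,r_0)$ is at most $C\theta^{3/2}\mu$. The mean of $\phi-a$ is $A_{r_0}\phi(z^0)-\mu\geq0$. Hence
\begin{equation*}
\avg_{D(z^0,r_0)}|\phi-a|\leq C\theta^{3/2}\mu\,.
\end{equation*}
Since $|\nabla_yg|=1$ and $|\nabla_xg|\leq1/2$, we have $|\xi\cdot\xi|\geq\frac35|\xi|^2$, $|\xi|\leq2\theta$ and $\theta\mu\leq|\xi|r_0\leq8\theta\mu$. For small $\theta$, this contradicts Lemma~\ref{l.eikonal}.

\step4 We exclude the case $|\im z^0|<\sqrt\theta L$. Let $r_1\coloneqq4\sqrt\theta L$. By~\eqref{e.touch},~\eqref{e.errors} and~\eqref{e.small},
\begin{equation*}
\avg_{D(z^0,2r_1)}(\phi-\mu)_+\leq C\sqrt\theta\,\mu\qquad\text{and}\qquad A_{r_0}A_{r_1}\phi(z^0)\geq\mu-\theta^2\mu\,.
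\end{equation*}
The left side of the second inequality is $\int\phi\,d\nu$ for a probability measure $\nu$ on $D(z^0,2r_1)$. The density of $\nu$ is at most the reciprocal of the volume of $D_{r_1}^d$, with equality on $D(z^0,r_1-r_0)\supset D(\re z^0,r_1/2)$. It follows first that $\int|\phi-\mu|\,d\nu\leq C\sqrt\theta\,\mu$, and then that
\begin{equation*}
\avg_{D(\re z^0,r_1/2)}|\phi-\mu|\leq C\sqrt\theta\,\mu\,.
\end{equation*}
As $\mu\leq\theta L\leq r_1/2$, this contradicts Lemma~\ref{l.real} for small $\theta$.
\end{proof}

\subsection{Counting crossings}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\beta$ and $r$ be given by Proposition~\ref{p.bound}, so that $\varepsilon(r)\leq C\Lambda$. For a line $\ell$ that meets $Q_{r/2}$, set
\begin{equation*}
T_\ell\coloneqq j_\ell+\max_{D_{r/4}}\log_+|P_\ell|\geq1\,.
\end{equation*}

\step1 We prove that the mean of $T_\ell$ over these lines is at most $C\Lambda$. By symmetry, it is enough to treat the first direction. Let $X\coloneqq D_{r/2}\times(\Z\cap D_{r/2})^{d-1}$. On $X$ we have $A_{r/2}\phi\leq4^dA_r\phi(0)$, so~\eqref{e.errors} gives $\avg_X\phi\leq C\Lambda$. The claim follows from Lemma~\ref{l.lines}(b),~\eqref{e.errors} and the mean value inequality for $\log_+|P_\ell|$.

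\step2 We prove that the total variation of $\arctan u$ along $\ell\cap Q_{r/16}$ is at most $CT_\ell$. This is clear if $\ell$ is degenerate. Otherwise, the variation equals $\int_\R m(t)(1+t^2)^{-1}dt$, where $m(t)$ counts the edges of $\ell\cap Q_{r/16}$ along which $u-t$ strictly changes sign.

By Lemma~\ref{l.lagrange}, there is $x_0\in[-r/16,r/16]$ with $|q_\ell(x_0)|\geq e^{-Cj_\ell}$. After multiplying $q_\ell$ and $P_\ell$ by a unimodular constant, we may assume that $q_\ell(x_0)>0$. Write $f^\sharp(\zeta)\coloneqq\frac12\bigl(f(\zeta)+\overline{f(\bar\zeta)}\bigr)$. The entire function $H_t\coloneqq P_\ell^\sharp-tq_\ell^\sharp$ is real on $\R$, and it equals $q_\ell^\sharp\,(u-t)$ on $\ell\cap Q_N$ by~\eqref{e.PF}. At most $2j_\ell$ closed edges contain a root of $q_\ell^\sharp$. Every other edge counted by $m(t)$ has a zero of $H_t$ in its interior.

We have $|H_t|\leq e^{T_\ell}(1+|t|)$ on $D_{r/4}$, and $|H_t(x_0)|=q_\ell(x_0)|t-t_0|$ for some $t_0\in\R$. Jensen's formula on $D(x_0,3r/16)$ therefore gives
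\begin{equation*}
m(t)\leq C\Bigl(T_\ell+\log(1+|t|)+\log_+\frac1{|t-t_0|}\Bigr)\,.
\end{equation*}
Integrating in $t$ proves the claim.

\step3 We conclude. By Steps~1 and~2, there is $\rho=\rho(d)>0$ such that, for large $N$, the total variation of $\arctan u$ on $Q_{\rho N}$ is at most $C\Lambda N^{d-1}$. This is~\eqref{e.main} with $Q_{\rho N}$ and $Q_{3N}$ in place of $Q_N$ and $Q_{2N}$. Applying it at scale $\lfloor N/3\rfloor$ around boundedly many sites of $Q_N$ gives~\eqref{e.main} for large $N$. For bounded $N$, the left side of~\eqref{e.main} is bounded above and the sum on the right is bounded below.
\end{proof}

\section{Proof of Theorem~\ref{t.liouville}}\label{s.liouville}

We apply Section~\ref{s.rational} with $E\coloneqq U\cap Q_{3N}$ and a new value of $\beta$, smaller than the value $\beta_0$ in Proposition~\ref{p.bound}. Let $s\coloneqq\sqrt\beta\,n$, so that $\kappa=\sqrt\beta\,s$. We denote the constant in the hypothesis by $c_0$ and choose it small in terms of $\beta$. The constants $c,C$ in Steps~1--3 do not depend on $\beta$.

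\step1 We find $G\in\cI$ and $y\in[0,1]^d$ such that $\|G\|=1$ and $|G|\geq e^{-\kappa}$ on $y+Q_N$. By counting dimensions, some $G$ with $\|G\|=1$ vanishes on $U\cap Q_{3N+3}$ and has degree at most $k_0\coloneqq\lceil Cc_0^{1/d}N/\log N\rceil$ in each variable. By Lemma~\ref{l.lagrange}, the maximum of $|G|$ on each cube $x+[0,1]^d$ with $x\in Q_N$ is at least $(CN)^{-dk_0}$.

The Remez inequality~\cite[Lemma~2.1]{BLMS} says that a nonzero polynomial $q$ of degree at most $k_0$ satisfies $|q|\geq t^{k_0}\max_{[0,1]}|q|$ outside a subset of $[0,1]$ of measure at most $4t$. (For complex $q$, apply the real case to $|q|^2$.) We use it in one variable at a time, starting from a maximum point, with $t=N^{-d-1}$. For each $x\in Q_N$, this gives $|G(x+y)|\geq N^{-Ck_0}$ outside a set of $y$ of measure at most $4dN^{-d-1}$. Some $y$ thus works for all $x$ at once, and $N^{-Ck_0}\geq e^{-\kappa}$ if $c_0$ is small.

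\step2 We remove the poles. Precisely, we find an entire function $f_N$ such that, for all $F\in\cI$,
\begin{equation}\label{e.fN}
|f_N|\leq e^{C\kappa}\quad\text{on }D_s^d\qquad\text{and}\qquad|P_F-Ff_N|\leq e^{-\sigma s/2}\|F\|\quad\text{on }D_{\sigma s}^d\,.
\end{equation}
The polynomial $G$ is a witness at every point of $y+Q_{n+1}$. By~\eqref{e.PF} and Lemma~\ref{l.R}, the function $v\coloneqq(P_G/G)(y+\cdot)$ satisfies $|v|\leq e^{C\kappa}$ and $|\Delta v|\leq3e^{-n}$ on $Q_n$. Apply Lemma~\ref{l.extension} to $v$ with $m=1$ and with $\lfloor n/3\rfloor$ in place of $N$, and translate the result by $y$. This gives $f_N$ with the first bound in~\eqref{e.fN} and with
\begin{equation}\label{e.shifted}
|f_N-P_G/G|\leq e^{-n/2}\quad\text{on }y+Q_{n/4}\,.
\end{equation}
By~\eqref{e.cross}, it follows that $|P_F-Ff_N|\leq e^{-n/3}\|F\|$ on $y+Q_{n/4}$. Lemma~\ref{l.sampling}, with $r=s$ and $m=\lfloor\sigma s\rfloor$, now gives the second bound in~\eqref{e.fN}.

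\step3 We let $N\to\infty$. The polynomial $G$ belongs to $\cI$ at both scales $N$ and $N+1$, with norm at most $C$. The two versions of $P_G$ agree on $Q_N$, so Lemma~\ref{l.sampling} shows that they differ by at most $e^{-n}$ on $D_{2n}^d$. Hence~\eqref{e.fN} and Step~1 give $|f_N-f_{N+1}|\leq e^{-\sigma s/3}$ on $y+Q_{\sigma s/2}$. By~\eqref{e.shifted}, $\Delta f_N$ obeys the same bound there. Another application of Lemma~\ref{l.sampling}, with $r=s/2$ and $m$ a small multiple of $s$, yields
\begin{equation*}
|f_N-f_{N+1}|+|\Delta f_N|\leq e^{-cs}\quad\text{on }D^d_{\sigma s/2}\,.
\end{equation*}
Since $s=\beta^{3/2}N$, the functions $f_N$ converge to an entire function $f$ with $\Delta f=0$, and $|f-f_N|\leq e^{-cs/2}$ on $D^d_{\sigma s/2}$. Let $w$ be the restriction of $\re f$ to $\Z^d$. Then $w$ is harmonic, and $M(t)\coloneqq\max_{Q_t}\log(2+|w|)$ is at most $C\sqrt\beta\,t$ for large $t$. Applying~\eqref{e.fN} to a witness at each good site and using Lemma~\ref{l.poles}, we obtain
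\begin{equation}\label{e.uw}
|u-w|\leq e^{-cs/3}\quad\text{at all but }C_\beta|U\cap Q_{3N}|\text{ sites of }Q_{\sigma s/2}\,.
\end{equation}

\step4 We prove that $w$ is constant, which together with~\eqref{e.uw} completes the proof. Fix $\beta$ so small that $M(3N)\leq\beta_0^2N$ for large $N$, and apply Proposition~\ref{p.bound} to $w$. Its exceptional set is empty, so the polynomial $1$ is a witness everywhere and $\log_+|P_1|\leq\phi+1$. The mean value inequality then gives $M(\rho N)\leq C\Lambda$ for some $\rho=\rho(d)>0$, where $\Lambda$ is computed from $w$. By~\eqref{e.uw}, $|w|\leq2$ outside a set of density zero. Hence
\begin{equation*}
M(\rho N)\leq C+o(1)\,M(3N)\qquad(N\to\infty)\,.
\end{equation*}
Since $M$ grows at most linearly, iterating this inequality shows that $M$ is bounded. So $w$ is constant, by the classical Liouville theorem.\qed

\section{Groups of exponential growth}\label{s.groups}

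To prove Theorem~\ref{t.groups}, we convolve stable noise with the Green function of an invertible operator and let the index of stability decrease to a critical exponent. The passage to the critical exponent follows Patterson~\cite{Patterson}, and the use of stable noise is suggested by the Cauchy harmonic functions mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{t.groups}]
Let $S$ be a finite symmetric generating set that omits the identity $o$, and let $B_m$ be the ball of radius $m$ in the word metric $|\cdot|$. Let $\pi$ be the uniform measure on $S$, let $\delta_o$ be the unit mass at $o$, and set $t_0\coloneqq1/(4|B_2|)$. For $|t|<1$, the convolution inverse of $b_t\coloneqq\delta_o+t\pi$ in $\ell^1$ is $g_t\coloneqq\sum_{m\geq0}(-t)^m\pi^{*m}$. Constants in this proof depend on the group and on $S$.

\step1 We find $t\in(0,t_0)$ and $\alpha>0$ such that $g_t\notin\ell^\alpha$. The function $t\mapsto t^{-|x|}g_t(x)$ is holomorphic and bounded by $2$ on $D_{1/2}$, and its modulus at $0$ is at least $|S|^{-|x|}$. So Lemma~\ref{l.factor} gives
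\begin{equation*}
\int_0^{t_0}\log\frac2{|g_t(x)|}\,dt\leq C(1+|x|)\,.
\end{equation*}
The integrand is nonnegative. By Fatou's lemma, there are $t\in(0,t_0)$ and $C'$ such that $\avg_{B_m}\log(1/|g_t|)\leq C'm$ for infinitely many $m$. For these $m$, Jensen's inequality gives $\sum_{B_m}|g_t|^\alpha\geq|B_m|e^{-C'\alpha m}$. By exponential growth, this is unbounded if $\alpha$ is small. We fix this $t$ and write $b$ and $g$ for $b_t$ and $g_t$.

\step2 Let $[f]_\alpha\coloneqq\sum_x|f(x)|^\alpha$, and let $\alpha_0>0$ be the infimum of those $\alpha\in(0,1]$ for which $[g]_\alpha<\infty$. We prove that $\alpha_0<1$ and that $[g]_\alpha\to\infty$ as $\alpha\downarrow\alpha_0$. By Fatou's lemma, it suffices to show that $[g]_\alpha<\infty$ implies $[g]_{\alpha'}<\infty$ for some $\alpha'<\alpha$.

For $\alpha\leq1$, the quantity $[\,\cdot\,]_\alpha$ is subadditive, and submultiplicative under convolution. So a finitely supported truncation $g'$ of $g$ makes $e\coloneqq\delta_o-b*g'$ satisfy $[e]_\alpha<1$. As $e$ has finite support, $[e]_{\alpha'}<1$ for some $\alpha'<\alpha$. Then $g'*\sum_me^{*m}$ is a right inverse of $b$ in $\ell^{\alpha'}\subset\ell^1$, so it equals $g$.

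\step3 We construct a stationary, almost surely nonconstant $h$ with $h*b=0$. For $\alpha\in(\alpha_0,1)$, let $(W(x))_x$ be independent standard symmetric $\alpha$-stable variables, and set $h_\alpha\coloneqq[g]_\alpha^{-1/\alpha}\,W*g$. The series converges almost surely because $[g]_\alpha<\infty$. The field $h_\alpha$ is stationary, its values are standard symmetric $\alpha$-stable, and $h_\alpha*b=[g]_\alpha^{-1/\alpha}W$. As $\alpha\downarrow\alpha_0$, the laws of $h_\alpha$ are tight, and $h_\alpha*b\to0$ in probability at each site by Step~2. Any limit $h$ is stationary, has standard symmetric $\alpha_0$-stable values, and satisfies $h*b=0$. The only constant solution of this equation is $0$, so $h$ is almost surely nonconstant.

\step4 We choose $\mu$. Let $\nu$ be the uniform measure on $B_2\setminus\{o\}$, and let
\begin{equation*}
\psi\coloneqq b*(\delta_o-\nu)*b=b*b-b*\nu*b\,.
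\end{equation*}
Then $\psi$ is symmetric, has finite support and has total sum zero. Away from $o$, the function $b*b$ is at most $3t$ and is supported in $B_2$, while $b*\nu*b\geq\nu>3t$ on $B_2\setminus\{o\}$. So $\psi\leq0$ away from $o$, and $\psi<0$ on $S$. Therefore $\psi$ is a positive multiple of $\delta_o-\mu$, for a finitely supported symmetric probability measure $\mu$ whose support contains $S$. Since $h*\psi=0$, the function $h$ is $\mu$-harmonic.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKS} S.~Armstrong, T.~Kuusi and C.~Smart, \emph{Large-scale analyticity and unique continuation for periodic elliptic equations}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{BR} A.~Bou-Rabee, \emph{Stationary harmonic functions on lattices are constant}, arXiv:2611.39828 (2026).

\bibitem{BCG} A.~Bou-Rabee, W.~Cooperman and S.~Ganguly, \emph{Unique continuation on planar graphs}, Discrete Analysis 2025:16.

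\bibitem{BLMS} L.~Buhovsky, A.~Logunov, E.~Malinnikova and M.~Sodin, \emph{A discrete harmonic function bounded on a large portion of $\Z^2$ is constant}, Duke Math. J. 171 (2022), 1349--1378.

\bibitem{Domar} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957).

\bibitem{DF} H.~Donnelly and C.~Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988).

\bibitem{GGM} J.~Gaitan Montejo, C.~Garz\'on and J.~Madrid, \emph{On discrete harmonic functions with non-negativity on a large portion of $\Z^2$}, arXiv:2611.17483 (2026).

\bibitem{KV} V.~Kaimanovich and A.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem{LMPU} L.~Levine, M.~Murugan, Y.~Peres and B.~Ugurcan, \emph{The divisible sandpile at critical density}, Ann. Henri Poincar\'e 17 (2016).

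\bibitem{NW} Z.~Nie and A.~Y.~Wang, \emph{Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry}, arXiv:1402.3018 (2014).

\bibitem{Patterson} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem{Wang} Y.~Wang, \emph{Sparse supports of lattice eigenfunctions: quantitative growth and algebraic rigidity}, arXiv:2608.01673 (2026).

\bibitem{Zerner} M.~Zerner, \emph{Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles}, C. R. Acad. Sci. Paris 272 (1971).

\end{thebibliography}

\end{document}
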